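\documentclass[a4paper,prx,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\Tk}{T_\text{K}}
\newcommand{\tobs}{t_\text{obs}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}
\begin{document}

\title{Exact Trajectory Free Energy of an Atomistic Glassformer:\\
the Nonequilibrium Transition at the Kauzmann Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biasing the trajectories of a supercooled liquid towards locally favoured structures (LFS) produces a nonequilibrium phase transition. Extrapolated simulation data suggest that it meets the equilibrium liquid near the Kauzmann temperature $\Tk$. Here we treat this question exactly. For the Kob-Andersen mixture with an Andersen thermostat, we prove a formula for the free energy of large systems and long trajectories, at a fixed product of bias and trajectory length. It holds at every temperature and contains only equilibrium quantities, which therefore determine the phase boundary. If the liquid has an ideal glass transition of the usual Ehrenfest type, a coexistence line does reach equilibrium at $\Tk$, at a field proportional to the configurational entropy. However, when LFS-rich states have lower configurational entropy, this line lies at \emph{negative} bias. The transition towards LFS-rich trajectories then stays a finite scaled field away from equilibrium.
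\end{abstract}

\maketitle

\section{Introduction}

Two kinds of phase transition have been proposed to explain why supercooled liquids become so slow. The first is thermodynamic: the configurational entropy runs out at a temperature $\Tk$, where an ideal glass forms~\cite{kauz,ktw}. The second takes place in trajectory space, where a field coupled to a time-integrated observable separates active from inactive histories~\cite{garr,hedges}. The observable may be structural, such as the population of locally favoured structures (LFS), whose conjugate field is denoted $\mu$~\cite{speck}.

Turci, Royall and Speck~\cite{trs} proposed that the two transitions meet. In the Kob-Andersen mixture they found that the coexistence field $\mu_\ast$, multiplied by the trajectory length $\tobs$, collapses onto one curve. Extrapolation suggested that this curve reaches zero near $\Tk$ and that the two phases merge there. Their data left several scenarios open. Related behaviour has since been found in the Wahnstr\"om mixture~\cite{wahn} and in hard spheres~\cite{campo}, and a later review places a lower critical point between $\Tk$ and the mode-coupling crossover~\cite{review}. These conclusions also rest on extrapolation from small systems.

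Analytical work has mostly concerned other models, notably kinetically constrained lattices~\cite{garr,elmatad} and mean-field spin glasses~\cite{jg}. Closest to our analysis is the finding that a bias can phase-separate a system with a conserved density~\cite{lecomte,jts,dolezal}. Jack, Thompson and Sollich~\cite{jts} derived this from fluctuating hydrodynamics and noted that it may compete with glassy phases. That theory assumes local equilibrium in the biased ensemble. Ballistic macroscopic fluctuation theory~\cite{bmft} makes a similar assumption and attributes large deviations to the initial profile of the conserved densities.

Here we start from the equations of motion and obtain the trajectory free energy in the scaling variable $\mu\tobs$, with no assumption of local equilibrium or of fast relaxation. We know of no earlier exact result of this kind for a three-dimensional atomistic glassformer. Three facts combine. First, at fixed $\mu\tobs$ the bias supplies a bounded amount of entropy per particle, however long the trajectory. Second, the thermostat and the forces then drive every finite region to a Gibbs state. Third, a macroscopic density profile is paid for only once. The proofs adapt entropy methods developed for hydrodynamic limits~\cite{gpv,ovy,ffl,kl}.

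From the free energy we derive the phase boundary, and then its behaviour near an ideal glass transition.

\section{Methods}

\subsection{Model}

We consider $N=N_1+N_2$ particles of unit mass in a periodic cube of volume $V=L^3$. Densities are vectors $\rho=(\rho_1,\rho_2)$, with $|\rho|=\rho_1+\rho_2$. In the thermodynamic limit $(N_1,N_2)/V\to\rho_0\in(0,\infty)^2$. The potential energy of a configuration $\C$ is
\begin{equation}
U(\C)=\sum_{i<j}u_{ij}(r_{ij})+\sum_i w_i .
\end{equation}
The $u_{ij}$ are truncated and shifted Lennard-Jones potentials of range at most $R$. The Kob-Andersen mixture~\cite{ka} has $w_i=0$. We also allow $w_i$ to be a bounded, smooth, translation-invariant function of the particles within distance $R$ of $i$, for example a penalty on crystalline order.

Let $z_i$ count the particles within distance $R$ of $i$, including $i$. The $r^{-12}$ core gives the superstability bound
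\begin{equation}\label{eq:ss}
U\geqslant c_0\sum_i z_i^2-CN,\qquad c_0>0 .
\end{equation}
Throughout, $C$ denotes constants independent of $N$ and $\tobs$.

The particles obey Newton's equations, whose flow is defined for almost every initial condition and conserves energy and phase-space volume. An Andersen thermostat~\cite{andersen} redraws each velocity at rate $\nu>0$ from the Maxwell distribution at temperature $T=1/\beta$. Unbiased trajectories start from the canonical distribution $\pi$. Their law is $\Pb$ and their averages are $\mean{\cdot}$.

\subsection{Order parameter and biased ensemble}

Let $M(\C)$ be the number of particles in LFS. Membership may be decided by any measurable, translation-invariant rule that inspects the particles within distance $R$. Smoothness is not required, so the topological cluster classification~\cite{tcc} with a finite bond cutoff is included by taking $R$ large enough.

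A trajectory has frames $\C_0,\dots,\C_K$ at a fixed spacing $\Delta t$, and $\tobs=K\Delta t$. It receives the weight $e^{\mu\mathcal N}$, where $\mathcal N=\sum_{k=0}^K M(\C_k)$. We define
\begin{equation}
h=\mu(K+1),\qquad
\psi_{N,\tobs}(h)=\frac1V\ln\mean{e^{\mu\mathcal N}} .
\end{equation}
Thus $h$ is the field scaled by the trajectory length, as in the data collapse of Ref.~\cite{trs}. The slope $\psi'$ is the time-averaged LFS density in the biased ensemble.

\subsection{Equilibrium thermodynamics}

For $k=(k_1,k_2)$ particles in a box $D$ with free boundaries, and a static field $\lambda$, let
\begin{equation}
Z_D(k,\lambda)=\frac1{k_1!\,k_2!}\int_{D^{|k|}}e^{-\beta U+\lambda M}\,d^{3|k|}r .
\end{equation}
We use the standard thermodynamic limit for superstable, finite-range interactions~\cite{fisher,ruelle}. If boxes grow with converging, nondegenerate aspect ratios and $k/|D|\to\rho\in[0,\infty)^2$, then
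\begin{equation}\label{eq:tl}
|D|^{-1}\ln Z_D(k,\lambda)\to\Phi(\rho,\lambda).
\end{equation}
The function $\Phi$ is finite, continuous, concave in $\rho$ and convex in $\lambda$. Convergence is uniform for bounded densities, and the periodic cube has the same limit. Equation~\eqref{eq:ss} and $0\leqslant M\leqslant N$ give, with $c_1>0$,
\begin{equation}\label{eq:decay}
\begin{gathered}
\Phi(\rho,0)\leqslant C-c_1|\rho|^2,\\
|\Phi(\rho,\lambda)-\Phi(\rho,0)|\leqslant|\lambda||\rho| .
\end{gathered}
\end{equation}

The equilibrium free energy density is $-T\Phi(\rho,0)$. The largest and smallest equilibrium LFS densities are the one-sided derivatives
\begin{equation}
m^\pm(\rho)=\partial_\lambda\Phi(\rho,0^\pm)\in[0,|\rho|] .
\end{equation}
They differ only if states with the same densities but different LFS content coexist. Otherwise we write $m=|\rho|\,n$, where $n$ is the LFS population.

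\section{Results}

We first give the trajectory free energy, which requires no assumption about the equilibrium phase diagram. We then locate the nonequilibrium transition of a one-phase liquid. Finally, we follow it down to a Kauzmann point.

\subsection{Trajectory free energy}

Define
\begin{equation}
g_h(\rho)=\Phi(\rho,0)+\max\{hm^+(\rho),\,hm^-(\rho)\}
\end{equation}
and
\begin{equation}\label{eq:main}
\Psi(h)=\sup\sum_j x_j\,g_h(\rho^{(j)})-\Phi(\rho_0,0).
\end{equation}
The supremum runs over finite mixtures with $x_j>0$, $\sum_jx_j=1$ and $\sum_jx_j\rho^{(j)}=\rho_0$. It is the concave envelope of $g_h$, that is, a common-tangent construction.

\begin{theorem}\label{th:main}
For every $T>0$, $\rho_0$ and real $h$:

(a) If $N\to\infty$ and $\tobs\to\infty$ at any relative rate, then $\limsup\psi_{N,\tobs}(h)\leqslant\Psi(h)$.

(b) If $N\to\infty$ at fixed $\tobs$, every limit point of $\psi_{N,\tobs}(h)$ lies between $\Psi(h)$ and $\Phi(\rho_0,h)-\Phi(\rho_0,0)$.

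(c) If $m^+=m^-$ at all densities, then $\liminf\psi_{N,\tobs}(h)\geqslant\Psi(h)$ whenever $N\to\infty$ and $\tobs/L^2\to0$.

Hence $\psi_{N,\tobs}\to\Psi$ when $N\to\infty$ and then $\tobs\to\infty$. Under the condition in (c), the same limit holds throughout $1\ll\tobs\ll L^2$.
\end{theorem}

The proof is in Appendices~\ref{app:static}--\ref{app:proof}. A static field can change the local structure at fixed density. The scaled dynamical field cannot: it only selects among equilibrium states at the thermostat temperature, by redistributing particles.

Part (b) already decides when there is coexistence at zero bias. Both of its bounds have one-sided slopes $m^\pm(\rho_0)$ at $h=0$, since $\Psi(h)\geqslant hm^\pm(\rho_0)$. So, for every trajectory length, the LFS density jumps at $\mu=0$ if and only if $m^+(\rho_0)>m^-(\rho_0)$, and the jump equals the static one.

\subsection{Phase transition in trajectory space}

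Call a state point \emph{regular} if, near $\rho_0$, we have $m^+=m^-$, the functions $m$ and $\Phi(\cdot,0)$ are $C^2$, and the Hessian of $\Phi(\cdot,0)$ is negative definite. This describes an ordinary one-phase fluid. With $\delta=\rho-\rho_0$, the deviations from the tangent planes at $\rho_0$ are
\begin{align}
\Delta_f(\rho)&=\Phi(\rho_0,0)+\delta\cdot\nabla\Phi(\rho_0,0)-\Phi(\rho,0),\\
\Delta_m^\pm(\rho)&=m^\pm(\rho)-m(\rho_0)-\delta\cdot\nabla m(\rho_0).
\end{align}
The function $\Delta_f$ is convex and nonnegative. With $\inf\emptyset=\infty$, set
\begin{equation}\label{eq:hpm}
h_+=\inf_{\Delta_m^+>0}\frac{\Delta_f}{\Delta_m^+},\qquad
h_-=-\inf_{\Delta_m^-<0}\frac{\Delta_f}{|\Delta_m^-|}.
\end{equation}

\begin{theorem}\label{th:line}
At a regular state point $h_-<0<h_+$.

(a) For $h_-<h<h_+$, $\psi_{N,\tobs}(h)\to h\,m(\rho_0)$ as $N,\tobs\to\infty$ at any relative rate. The relative entropy per particle of the biased trajectories with respect to the unbiased ones tends to zero.

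(b) Outside $[h_-,h_+]$ we have $\Psi(h)>h\,m(\rho_0)$. Thus $\Psi$ is nonanalytic at each finite endpoint.

(c) Let $P$ be the pressure and $\varrho=|\rho_0|$. If $\partial n/\partial\varrho>0$ at fixed composition, then
\begin{equation}\label{eq:bound}
h_+\leqslant\frac{\beta P}{\varrho^2\,\partial n/\partial\varrho}<\infty .
\end{equation}
\end{theorem}

\begin{pf}
In a small ball $\|\delta\|\leqslant r$, we have $\Delta_f\geqslant c_2\|\delta\|^2$ with $c_2>0$, and $|\Delta_m^\pm|\leqslant C\|\delta\|^2$. Outside it, convexity gives $\Delta_f\geqslant c_2r\|\delta\|$, while $|\Delta_m^\pm|\leqslant C(1+\|\delta\|)$. The ratios in Eq.~\eqref{eq:hpm} are therefore bounded away from zero.

The function $g_h$ is differentiable at $\rho_0$. It equals its concave envelope there exactly when it lies below its tangent plane, that is, when $h\Delta_m^\pm\leqslant\Delta_f$ everywhere. So $\Psi(h)=h\,m(\rho_0)$ on $[h_-,h_+]$, and $\Psi$ is strictly larger outside. This proves (b).

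Jensen's inequality gives $\psi_{N,\tobs}\geqslant h\mean M/V\to h\,m(\rho_0)$, and Theorem~\ref{th:main}(a) gives the matching upper bound. Slopes of convex functions converge where the limit is differentiable. Hence the relative entropy per volume, $h\psi'-\psi$, tends to zero, proving (a).

For (c), insert $\rho=0$ in Eq.~\eqref{eq:hpm}. There $\Delta_f=\beta P$ and $\Delta_m^+=\varrho^2\,\partial n/\partial\varrho$.
\end{pf}

A true transition at positive bias thus exists at every regular state point where compression promotes LFS. Its field scales as $\mu_\ast\propto1/\tobs$, and the LFS-poor phase is the equilibrium liquid all the way up to it. Both properties match observations of Ref.~\cite{trs}. Beyond $h_+$, a mixture of different densities or compositions beats the homogeneous liquid in Eq.~\eqref{eq:main}. As usual at fixed overall density, the mean population need not jump when the second phase first appears.

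\subsection{Phase diagram near an ideal glass transition}

We now suppose that an ideal glass transition exists and has the Ehrenfest form found in random energy and random first-order theories~\cite{derrida,ktw}. That is, near $(T,\rho,\lambda)=(\Tk,\rho_0,0)$,
\begin{equation}\label{eq:K}
\Phi=\Phi_\text{liq}-\frac c2\,\Sigma_-^2,\qquad\Sigma_-=\max(-\Sigma,0).
\end{equation}
Here $\Phi_\text{liq}$, $c>0$ and $\Sigma$ are $C^3$ functions of $(T,\rho,\lambda)$, and $\Sigma$ is the configurational entropy of the liquid, continued into the glass. We take $\sigma(T)=\Sigma(T,\rho_0,0)$ to be positive above $\Tk$ and zero at $\Tk$. At the Kauzmann point define
\begin{equation}
\mathsf A=-\nabla\nabla\Phi_\text{liq},\qquad a=-\nabla\Sigma,\qquad b=-\partial_\lambda\Sigma,
\end{equation}
where gradients refer to $\rho$. We assume that $\mathsf A$ is positive definite, $a\neq0$ and $b\neq0$. Put $\kappa=a\cdot\mathsf A^{-1}a$ and $\gamma=\sqrt{1+c\kappa}$.

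\begin{theorem}\label{th:K}
As $T\downarrow\Tk$, one of the two fields $h_\pm$ vanishes as
\begin{equation}\label{eq:hK}
h_\ast(T)=-\frac{\sigma(T)}{b\,(\gamma-1)}\,[1+o(1)].
\end{equation}
The other stays bounded away from zero. The phase that appears at $h_\ast$, given by the minimiser in Eq.~\eqref{eq:hpm}, is an ideal glass of density
\begin{equation}\label{eq:rhoK}
\rho_\ast=\rho_0+\sigma(T)\,\frac{1+\gamma^{-1}}{\kappa}\,\mathsf A^{-1}a+o(\sigma).
\end{equation}
\end{theorem}

\begin{pf}
Take $b>0$; for $b<0$ reverse the sign of $\Delta_m$. State points slightly above $\Tk$ are regular. In a small ball around $\rho_0$, whose radius does not depend on $T$, Eq.~\eqref{eq:K} gives
\begin{equation}\label{eq:mK}
m=\partial_\lambda\Phi_\text{liq}+c\,(\partial_\lambda\Sigma)\,\Sigma_--\tfrac12(\partial_\lambda c)\,\Sigma_-^2 .
\end{equation}
The middle term is nonpositive, and $\Sigma_-\leqslant C\|\delta\|$. Uniformly in $T$, we therefore have in this ball
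\[
\Delta_f\geqslant c_2\|\delta\|^2,\qquad
-C\|\delta\|\leqslant\Delta_m\leqslant C\|\delta\|^2 .
\]
Outside the ball, $\Delta_f/|\Delta_m^\pm|$ is bounded below as in the preceding proof. Hence $h_+$ stays bounded away from zero.

For $h_-$, put $\delta=\sigma u$ and $\xi=\max(a\cdot u-1,0)$. Uniformly for bounded $u$,
\begin{equation}\label{eq:scale}
\frac{\Delta_f}{\sigma^2}\to\frac12u\cdot\mathsf Au+\frac c2\xi^2,\qquad
-\frac{\Delta_m}{\sigma}\to cb\,\xi .
\end{equation}
So $|h_-|=O(\sigma)$. Since $\Delta_f/|\Delta_m|\geqslant\|\delta\|/C$ in the ball, only bounded $u$ can compete. Where $\Sigma_-=0$ we have $|\Delta_m|\leqslant C\|\delta\|^2$ and the ratio is bounded below by a constant, so small $u$ cannot compete either. We may thus minimise the ratio of the limits in Eq.~\eqref{eq:scale}.

At fixed $\xi>0$, the form $u\cdot\mathsf Au$ has its minimum $(1+\xi)^2/\kappa$ at $u=(1+\xi)\mathsf A^{-1}a/\kappa$. The ratio becomes
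\[
\frac{\xi^{-1}+2+\gamma^2\xi}{2cb\kappa}.
\]
Its unique minimum is at $\xi=1/\gamma$ and equals $(1+\gamma)/(cb\kappa)=1/[b(\gamma-1)]$. At the minimiser $\Sigma=-\sigma/\gamma+o(\sigma)<0$, so the new phase is a glass.
\end{pf}

\section{Discussion}

\subsection{Which transition reaches equilibrium?}

Theorem~\ref{th:K} reproduces much of the scenario conjectured in Ref.~\cite{trs}. If $\sigma\propto T-\Tk$, the scaled coexistence field vanishes linearly. The two phases merge where it vanishes, and this happens exactly at $\Tk$. The side from which the line arrives, however, is set by the sign of $b$.

By Eq.~\eqref{eq:mK}, $b>0$ means that the ideal glass holds fewer LFS than the extrapolated liquid. The Gaussian landscape used in Ref.~\cite{trs} leads to this sign. To see this, let the inherent state energy $e$ and the population $n$ be jointly Gaussian over $e^{Ns_\infty}$ states. Let the covariances be $C_{ee}/N$, $C_{en}/N$ and $C_{nn}/N$, with parameters that depend smoothly on $\rho$. Put
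\[
y=\tfrac12\left(\beta^2C_{ee}-2\beta\lambda C_{en}+\lambda^2C_{nn}\right).
\]
Up to smooth terms, the random energy solution~\cite{derrida} for $N^{-1}\ln Z$ is $s_\infty+y$ in the liquid and $2\sqrt{s_\infty y}$ in the glass, with $\Sigma=s_\infty-y$. The difference is $\Sigma^2/(\sqrt{s_\infty}+\sqrt y)^2$, which has the form of Eq.~\eqref{eq:K}, and
\begin{equation}
b=-\beta\,C_{en}.
\end{equation}
LFS-rich states are observed to have low inherent state energy~\cite{trs}, so $C_{en}<0$ and $b>0$.

In this case the line that reaches equilibrium has $\mu<0$. For $\mu>0$ there is an interval $0<h<h_0$, independent of $T$ just above $\Tk$, in which long biased trajectories remain those of the equilibrium liquid. By Theorem~\ref{th:line}(a), this holds at any relative rate of growth of $N$ and $\tobs$.

\subsection{Finite trajectories}

A weaker restriction holds for every trajectory length, even one that varies with $T$. Under Eq.~\eqref{eq:K} the static LFS susceptibility is bounded near the Kauzmann point by some $\chi$. For small $|h|$, Theorem~\ref{th:main}(b) then confines any large-$N$ limit $\psi$ to
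\[
0\leqslant\psi(h)-h\,m(\rho_0)\leqslant\chi h^2/2 .
\]
Comparing the slope at $h$ with the chord from $h$ to $2h$ gives
\begin{equation}
|\psi'(h^\pm)-m(\rho_0)|\leqslant2\chi|h| .
\end{equation}
A jump in LFS density at field $h_\ast$ is therefore at most $2\chi|h_\ast|$. This excludes a first-order crossing at $\Tk$, however weak. If $h_\ast\propto T-\Tk$, it also excludes a critical point at which the jump vanishes with an exponent below one, as in the Ising and mean-field cases.

\subsection{Scope}

Theorem~\ref{th:main} is unconditional apart from the stated hypothesis of part (c). Theorem~\ref{th:K} assumes an ideal glass, whose existence we do not establish. Moreover, $\Phi$ describes true equilibrium, including crystals. The plain Kob-Andersen mixture does crystallise~\cite{pedersen}, so Eq.~\eqref{eq:K} is a hypothesis about a model in which crystallisation has been suppressed. This is why we allow the term $w_i$.

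Our limits also differ from the conditions of existing simulations. In a small box, or for $\tobs$ shorter than its lifetime, a metastable LFS-rich glass can dominate the biased ensemble. Theorem~\ref{th:main}(a) shows that no such state contributes beyond Eq.~\eqref{eq:main} as $N$ and $\tobs$ grow at fixed $h$. This is compatible with the nonzero long-time limit of $\mu_\ast$ fitted at fixed $N$ in Ref.~\cite{campo}, which corresponds to $h\to\infty$. We do not determine the phase diagram at fixed $\mu$.

\section{Conclusions}

At fixed $\mu\tobs$, the free energy of long LFS-biased trajectories of a large atomistic system is a common-tangent construction on the equilibrium free energy and LFS density. The resulting phase boundary, Eq.~\eqref{eq:hpm}, can be evaluated from equilibrium data without sampling trajectories.

An ideal glass transition leaves a definite mark on this boundary: a coexistence line that reaches equilibrium at $\Tk$, with a field proportional to the configurational entropy. For structures associated with low energy, that line lies at negative bias. Simulations large enough to allow fluctuations of density and composition, biased against LFS, would be the natural place to look for it.

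\appendix

\section{Static estimates}\label{app:static}

We write $H(\cdot|\cdot)$ for relative entropy and repeatedly use
\begin{equation}\label{eq:ent}
\E_pY\leqslant H(p|p')+\ln\E_{p'}e^Y .
\end{equation}
For a law $p$ of configurations, let $S(p)$ be its entropy with respect to $d^{3|k|}r/(k_1!k_2!)$, summed over $k$. This entropy is subadditive over disjoint regions. Put $F(p)=\beta\E_pU-S(p)$. Then $H(p|\pi)=F(p)+\ln Z_N$, where $\ln Z_N=V\Phi(\rho_0,0)+o(V)$.

Call $p$ \emph{admissible} if $H(p|\pi)\leqslant CV$. Since $S(p)\leqslant CV$ always holds, Eq.~\eqref{eq:ss} then gives
\begin{equation}\label{eq:apriori}
\E_p\sum_iz_i\leqslant CV,\qquad -S(p)\leqslant CV .
\end{equation}
The first bound controls the squared occupation numbers of cells of diameter below $R$. By the Cauchy-Schwarz inequality, a union of such cells of volume $\epsilon V$ holds at most $C\sqrt\epsilon\,V$ particles on average.

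For a cube $B$ of side $\ell$ holding $k_B$ particles, put $\omega=(\ell+R)^3$ and $\rho_B=k_B/\omega$.

\begin{lemma}\label{le:cubes}
Place a block of $\lfloor L/\ell\rfloor^3$ adjacent cubes at a uniformly random position. For admissible $p$ and $|\lambda|\leqslant1$,
\begin{equation}\label{eq:cubes}
\lambda\E_pM-F(p)\leqslant\omega\,\E\sum_B\Phi(\rho_B,\lambda)+\frac{CV}\ell+o(V),
\end{equation}
with $C$ independent of $\ell$.
\end{lemma}

\begin{pf}
Evaluate $U$ and $M$ separately in each cube and in the leftover region. This raises $\beta U-\lambda M$ by at most $C\sum z_i$, summed over particles within $R$ of a face. The mean of that sum is at most $CV/\ell$, by the random placement and Eq.~\eqref{eq:apriori}.

Now use subadditivity of $S$. By stability, the leftover region contributes at most a constant times its volume, which is $o(V)$. By the Gibbs variational principle, each cube contributes at most $\E\ln Z_B(k_B,\lambda)$ plus the Shannon entropy of $k_B$. Comparison with the weights $e^{-|k|/\ell}$ bounds the latter by $\E|k_B|/\ell+C\ln\ell$, and these terms sum to at most $CV/\ell$. Finally, tiling space with copies of $B$ separated by gaps $R$ shows that $\ln Z_B(k,\lambda)\leqslant\omega\Phi(k/\omega,\lambda)$.
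\end{pf}

\emph{Local limits.} We use a standard compactness argument~\cite{gz}. Let $p_N$ be admissible and translation invariant. Its entropy relative to the Poisson process of unit intensity per species is $2V-S(p_N)\leqslant CV$. This relative entropy is superadditive, so it is bounded for the marginal on each fixed cube. The marginal densities are thus uniformly integrable. Along a subsequence they converge weakly in $L^1$ to those of a translation-invariant state $q$ on $\mathbb R^3$.

Expectations of all bounded measurable local functions converge. By Eq.~\eqref{eq:apriori}, so do those of local functions growing at most linearly with the particle number. In particular $q$ has density $\rho_0$, and $\E_{p_N}M/V$ tends to its LFS density $m[q]$. Fatou's lemma gives $\E_q\sum_{i\in D}z_i\leqslant C|D|$, and hence $\E_q|k_B|^2\leqslant C\ell^6$.

\emph{Test functions.} Fix a cube $D$ and particle numbers $k$. Let $g$ be smooth and compactly supported on configurations of $k$ distinct points inside $D$, and zero for other particle numbers. Let $\eta\in[0,1]$ be smooth, zero near $D$, and one outside a slightly larger cube. Define
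\begin{equation}\label{eq:test}
\begin{gathered}
G(\C)=g(\C_D)\prod_{r_j\notin D}\eta(r_j),\\
\bar G(\C)=\int G(\C-x)\,d^3x .
\end{gathered}
\end{equation}
These functions are smooth even as particles enter or leave $D$. They satisfy $|\bar G|\leqslant CV$ and $|\nabla_j\bar G|\leqslant C$ for each $j$. Letting $\eta\uparrow1$ outside $D$ shows that the expectations of the $G$ determine $q$.

Call $q$ \emph{locally Gibbs} if the following holds for every cube $B$. Given $k_B$ and the configuration $\C'$ in the surrounding collar of width $2R$, the positions in $B$ have density proportional to $e^{-\beta U(\C_B\cup\C')}$.

\begin{lemma}\label{le:lfs}
If a local limit $q$ is locally Gibbs and $|\lambda|\leqslant1$, then as $\ell\to\infty$
\[
\lambda\,m[q]\leqslant\E_q[\Phi(\rho_B,\lambda)-\Phi(\rho_B,0)]+o(1).
\]
\end{lemma}

\begin{pf}
Let $U_\partial=U(\C_B\cup\C')-U(\C_B)-U(\C')$. Let $Z'$ normalise the conditional weight $e^{-\beta U(\C_B)-\beta U_\partial}$, and let $B^-$ be $B$ with a boundary layer of width $R$ removed. Since $U_\partial=0$ when all particles of $B$ lie in $B^-$, we have $Z'\geqslant Z_{B^-}(k_B,0)$.

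The conditional mean of $e^{\lambda M(\C_B)+\beta U_\partial}$ is $Z_B(k_B,\lambda)/Z'$. Jensen's inequality gives
\[
\E_q[\lambda M(\C_B)+\beta U_\partial\,|\,k_B,\C']\leqslant\ln\frac{Z_B(k_B,\lambda)}{Z_{B^-}(k_B,0)} .
\]
The negative part of $U_\partial$ has mean $O(\ell^2)$, and $\E_qM(\C_B)=\ell^3m[q]+O(\ell^2)$.

Fix $\Lambda$. For $|k_B|\leqslant\Lambda\ell^3$, the right side equals $\ell^3[\Phi(\rho_B,\lambda)-\Phi(\rho_B,0)+o(1)]$ uniformly, by Eq.~\eqref{eq:tl}. On the complementary event, both $|\lambda|M(\C_B)$ and $\ell^3|\Phi(\rho_B,\lambda)-\Phi(\rho_B,0)|$ are at most $|k_B|$. Their contribution to the mean is at most $C\ell^3/\Lambda$. Divide by $\ell^3$, let $\ell\to\infty$ and then $\Lambda\to\infty$.
\end{pf}

\section{Dynamical estimates}\label{app:dyn}

Write $t=\tobs$, and let $X_\tau$ be the phase-space point at time $\tau$. The generator is $\mathcal L+\mathcal S$. Here $\mathcal L$ is the Liouville operator and $\mathcal S=\nu\sum_j(\Pi_j-1)$, where $\Pi_j$ averages $v_j$ over the Maxwell distribution. On $L^2(\pi)$, $\mathcal L$ generates a unitary group and each $\Pi_j$ is an orthogonal projection.

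\begin{lemma}\label{le:fk}
Let $H(\Qb|\Pb)\leqslant CV$. Let $W=\sum_jW_j$, with $\Pi_jW_j=0$ and $|W_j|\leqslant C(1+|v_j|)$. For $t\geqslant1$,
\[
\frac1{Vt}\int_0^t|\E_\Qb W(X_\tau)|\,d\tau\leqslant Ct^{-1/4}.
\]
\end{lemma}

\begin{pf}
Suppose first that $|W_j|\leqslant w$. For real $\varphi$ of unit norm, put $d_j=\|\varphi-\Pi_j\varphi\|$. Because $\Pi_jW_j=0$,
\[
|(\varphi,W_j\varphi)|=|(\varphi-\Pi_j\varphi,\,W_j(\varphi+\Pi_j\varphi))|\leqslant2wd_j .
\]
Also $(\varphi,\mathcal S\varphi)=-\nu\sum_jd_j^2$. Hence $\mathcal S\pm\alpha W\leqslant N\alpha^2w^2/\nu$ as operators.

Let $\theta(\tau)$ be the sign of $\E_\Qb W(X_\tau)$. The Liouville flow preserves norms, so the Feynman-Kac formula gives
\[
\ln\E_\Pb\,e^{\alpha\int_0^t\theta W\,d\tau}\leqslant tN\alpha^2w^2/\nu .
\]
Equation~\eqref{eq:ent} with $\alpha=1/(w\sqrt t)$ then bounds the quantity in the lemma by $Cw/\sqrt t$.

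In general, replace $W_j$ by $(1-\Pi_j)(W_j\mathbf 1_{|v_j|\leqslant\Lambda})$, for which $w\leqslant C\Lambda$. The law $\Pb$ is stationary, so Eq.~\eqref{eq:ent} gives $\E_\Qb\sum_j|v_j|^2\leqslant CV$ at every time. The replacement therefore changes $\E_\Qb W$ by at most $CV/\Lambda$. Choose $\Lambda=t^{1/4}$.
\end{pf}

Let $\bar p$ be the law of the configuration under $\Qb$, averaged over the $K+1$ frames. Let $\hat p$ be its average over all of $[0,t]$. By stationarity of $\Pb$ and convexity, both have relative entropy at most $H(\Qb|\Pb)$ with respect to $\pi$.

\begin{lemma}\label{le:gibbs}
Let $\Qb$ be translation invariant with $H(\Qb|\Pb)\leqslant CV$, and let $N,t\to\infty$. Every local limit $q$ of $\bar p$ is locally Gibbs.
\end{lemma}

\begin{pf}
For a test function, $\frac{d}{d\tau}\E_\Qb\bar G=\E_\Qb\sum_jv_j\cdot\nabla_j\bar G$. By Lemma~\ref{le:fk}, the total variation of $\E_\Qb\bar G$ on $[0,t]$ is $o(Vt)$. Its frame average and time average thus differ by $o(V)$. So $q$ is also the limit of $\hat p$.

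Let $D$ be $B$ together with its collar. Take functions $G_i$ as in Eq.~\eqref{eq:test}, where $g$ now singles out one particle $i$ of a chosen species and is supported on $r_i$ inside $B$. On this support, $D$ holds a fixed number of particles at positive mutual distances. Therefore
\[
|\bar G_i|\leqslant C,\quad|\bar G_i\nabla_iU|\leqslant C,\quad\sum_i|\nabla_j\bar G_i|\leqslant C .
\]
Fix a Cartesian direction $x$, write $\partial_i=\partial/\partial r_i^x$, and put
\[
Y=\sum_i\sin(v_i^x)\,\bar G_i .
\]
The Maxwell averages of $\cos v^x$ and $v^x\sin v^x$ are $e^{-T/2}$ and $Te^{-T/2}$. Hence
\begin{equation}\label{eq:LY}
(\mathcal L+\mathcal S)Y=e^{-T/2}\sum_i\left(T\partial_i\bar G_i-\bar G_i\partial_iU\right)+\sum_jW_j,
\end{equation}
where
\begin{align*}
W_j={}&\sum_i\sin(v_i^x)\,v_j\cdot\nabla_j\bar G_i-Te^{-T/2}\partial_j\bar G_j\\
&-(\cos v_j^x-e^{-T/2})\,\bar G_j\partial_jU-\nu\sin(v_j^x)\,\bar G_j .
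\end{align*}
These $W_j$ satisfy the conditions of Lemma~\ref{le:fk}.

Under $\Pb$, the quantity $J=Y(X_t)-Y(X_0)-\int_0^t(\mathcal L+\mathcal S)Y\,d\tau$ is a compensated sum of bounded jumps of total rate $\nu N$. Thus $\E_\Pb e^{\alpha J}\leqslant e^{C\alpha^2Nt}$ for $|\alpha|\leqslant1$. Equation~\eqref{eq:ent} with $\alpha=\pm t^{-1/2}$ gives $|\E_\Qb J|\leqslant CV\sqrt t$. Since $|Y|\leqslant CV$, the left side of Eq.~\eqref{eq:LY} has time-averaged mean $o(V)$. Lemma~\ref{le:fk} and translation invariance now give
\[
\E_q\sum_i\left(T\partial_iG_i-G_i\partial_iU\right)=0 .
\]

Let $\eta\uparrow1$ outside $D$, and let $q_D$ be the density of $\C_D$. The force on a particle in $B$ depends only on $\C_D$, and $U$ is locally Lipschitz on configurations of distinct points. The identity therefore says that $\nabla_i(e^{\beta U(\C_D)}q_D)=0$, in the sense of distributions, for every particle inside $B$. In three dimensions the configurations of a given number of distinct points in $B$ form a connected set. So $e^{\beta U}q_D$ depends only on $k_B$ and the collar, as claimed.
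\end{pf}

\begin{lemma}\label{le:drift}
Let $f_\tau$ evolve under the unbiased dynamics, and put $H_\tau=H(f_\tau|\pi)$, with $H_0<\infty$. Then $H_\tau\leqslant H_0$. If $G$ is a smooth function of positions with $\sum_j|\nabla_jG|^2\leqslant\Gamma^2$, then
\[
|\E_{f_\tau}G-\E_{f_0}G|^2\leqslant\frac{2T\Gamma^2\tau}{\nu}\,(H_0-H_\tau).
\]
\end{lemma}

\begin{pf}
Let $I_\tau$ be the mean relative entropy of the velocities, given the positions, with respect to the Maxwell distribution. Tensorisation of entropy for this product measure gives $\sum_jH(\Pi_jf_\tau|\pi)\leqslant NH_\tau-I_\tau$.

Decompose $f_\tau$ according to the last thermostat event. Entropy is convex and is conserved by the flow, so
\[
H_\tau\leqslant y_\tau:=e^{-\nu N\tau}H_0+\nu\!\int_0^\tau\! e^{-\nu N(\tau-s)}(NH_s-I_s)\,ds .
\]
Then $\dot y_\tau=\nu N(H_\tau-y_\tau)-\nu I_\tau\leqslant-\nu I_\tau$, which yields $\nu\int_0^\tau I_s\,ds\leqslant H_0-H_\tau$.

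Under $\pi$, given the positions, $\dot G=\sum_jv_j\cdot\nabla_jG$ is a centred Gaussian of variance at most $T\Gamma^2$. Equation~\eqref{eq:ent} gives $|\E_{f_s}\dot G|\leqslant\sqrt{2T\Gamma^2I_s}$. Integrate and apply the Cauchy-Schwarz inequality.
\end{pf}

\section{Proof of Theorem~\ref{th:main}}\label{app:proof}

The case $h=0$ follows from concavity of $\Phi$, so let $h\neq0$. By Eq.~\eqref{eq:ent}, every trajectory law $\Qb$ satisfies
\begin{equation}\label{eq:var}
V\psi_{N,t}(h)\geqslant h\,\E_{\bar p}M-H(\Qb|\Pb),
\end{equation}
with equality for the biased ensemble.

\emph{Upper bound.} The biased ensemble is translation invariant and has $H(\Qb|\Pb)\leqslant|h|N$. Equality in Eq.~\eqref{eq:var} gives
\[
V\psi_{N,t}(h)\leqslant h\,\E_{\bar p}M-F(\bar p)-\ln Z_N .
\]
Take a subsequence that realises $\limsup\psi_{N,t}$ and along which $\bar p$ has a local limit $q$. By Lemma~\ref{le:gibbs}, $q$ is locally Gibbs. For $\lambda h>0$ and $|\lambda|\leqslant1$, define
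\[
g_{h,\lambda}(\rho)=\Phi(\rho,0)+\frac h\lambda\,[\Phi(\rho,\lambda)-\Phi(\rho,0)] .
\]
Bound $-F(\bar p)$ by Lemma~\ref{le:cubes} at zero static field. Since $\Phi(\cdot,0)$ is bounded above, Fatou's lemma lets us pass to $q$, and the factor $\omega/\ell^3$ costs at most $C/\ell$. Bound $h\,m[q]$ by Lemma~\ref{le:lfs}. As $\ell\to\infty$,
\[
\limsup\psi_{N,t}(h)\leqslant\E_q\,g_{h,\lambda}(\rho_B)-\Phi(\rho_0,0)+o(1).
\]
Let $\hat g$ denote the concave envelope of $g$. The expectation is at most $\hat g_{h,\lambda}(\rho_0\ell^3/\omega)$. The envelope is finite by Eq.~\eqref{eq:decay}, so it is continuous at the interior point $\rho_0$. Hence $\limsup\psi_{N,t}\leqslant\hat g_{h,\lambda}(\rho_0)-\Phi(\rho_0,0)$.

As $\lambda\to0$, the continuous functions $g_{h,\lambda}$ decrease to $g_h$. Choose mixtures $P_\lambda$ of mean $\rho_0$ that attain $\hat g_{h,\lambda}(\rho_0)$ to within $|\lambda|$. By Eq.~\eqref{eq:decay} their second moments are bounded. A subsequence therefore converges weakly to a law $P_0$ of mean $\rho_0$. For every fixed $\lambda'$ of the same sign,
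\[
\lim_{\lambda\to0}\hat g_{h,\lambda}(\rho_0)\leqslant\limsup_{\lambda\to0}\int g_{h,\lambda'}\,dP_\lambda\leqslant\int g_{h,\lambda'}\,dP_0 .
\]
As $\lambda'\to0$, the right side decreases to $\int g_h\,dP_0\leqslant\hat g_h(\rho_0)$. This proves (a).

The upper bound in (b) follows from stationarity and $e^{\mu\mathcal N}\leqslant(K+1)^{-1}\sum_ke^{hM(\C_k)}$.

\emph{Lower bound.} Fix a mixture $(x_j,\rho^{(j)})$ as in Eq.~\eqref{eq:main}. Cut the system into slabs of thickness $x_jL$, and share out the particles so that the slab densities tend to $\rho^{(j)}$. Keep the particles a distance $R$ from all faces of their slab. Distribute them independently in each slab with weight $e^{-\beta U+\lambda M}$, where $\lambda h>0$. Call this law $p_0$.

In a slab with $k$ particles, the quantity $\lambda\E M-\ln[Z(k,\lambda)/Z(k,0)]$ is a relative entropy and lies in $[0,|\lambda||k|]$. Use Eq.~\eqref{eq:tl} and convexity in $\lambda$, and let $\lambda\to0$ sufficiently slowly as $N\to\infty$. This gives
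\begin{align}
F(p_0)&=-V\sum_jx_j\Phi(\rho^{(j)},0)+o(V),\label{eq:F0}\\
h\,\E_{p_0}M&\geqslant V\sum_jx_j\max_\pm hm^\pm(\rho^{(j)})-o(V).\label{eq:M0}
\end{align}
Let $\Qb$ be the unbiased dynamics started from $p_0$ with Maxwellian velocities, so that $H(\Qb|\Pb)=H_0=F(p_0)+\ln Z_N$. The configurational law $p_\tau$ at time $\tau$ satisfies $H(p_\tau|\pi)\leqslant H_\tau\leqslant H_0$. It is therefore admissible, and $F(p_\tau)\leqslant F(p_0)$.

Suppose that $t=o(L^2)$. Apply Lemma~\ref{le:drift} to $G=\sum_i\zeta(r_i/L)$, summed over one species, with $\zeta$ smooth and periodic. Here $\Gamma^2\leqslant CV/L^2$, so the mean of $G$ changes by at most $CV\sqrt t/L=o(V)$. Let $\zeta$ approximate the indicator of a slab. The error is controlled by the bound on thin regions that follows Eq.~\eqref{eq:apriori}. Each slab thus keeps its mean particle numbers up to $o(V)$, uniformly for $\tau\leqslant t$.

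Now apply Lemma~\ref{le:cubes} to $p_\tau$. Cubes that straddle two slabs contribute at most $o(V)$. Together with the leftover region they hold $o(V)$ particles on average. For the cubes inside each slab, use concavity of $\Phi$ in $\rho$. Letting $N\to\infty$ and then $\ell\to\infty$ gives, for each fixed $|\lambda'|\leqslant1$,
\begin{equation}\label{eq:slab}
\lambda'\E_{p_\tau}M-F(p_\tau)\leqslant V\sum_jx_j\Phi(\rho^{(j)},\lambda')+o(V),
\end{equation}
uniformly for $\tau\leqslant t$.

For (b), let $t$ be fixed. Equations~\eqref{eq:F0} and \eqref{eq:slab} with $\lambda'=0$ give $H_0-H_\tau\leqslant F(p_0)-F(p_\tau)=o(V)$. A test function $\bar G$ has $\Gamma^2\leqslant CV$, so by Lemma~\ref{le:drift} its mean changes by $o(V)$. The translation averages of $p_0$ and $\bar p$ therefore have the same local limits along common subsequences. It follows that $\E_{\bar p}M=\E_{p_0}M+o(V)$, so Eq.~\eqref{eq:M0} holds for $\bar p$.

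For (c), take $\lambda'h<0$ in Eq.~\eqref{eq:slab}, and use $F(p_\tau)\leqslant F(p_0)$ and Eq.~\eqref{eq:F0}. Then
\[
\liminf\frac{h\,\E_{\bar p}M}V\geqslant\frac h{\lambda'}\sum_jx_j\left[\Phi(\rho^{(j)},\lambda')-\Phi(\rho^{(j)},0)\right].
\]
Let $\lambda'\to0$. Since $m^+=m^-$, Eq.~\eqref{eq:M0} again holds for $\bar p$.

In both cases Eq.~\eqref{eq:var} gives
\[
\liminf\psi_{N,t}(h)\geqslant\sum_jx_j\,g_h(\rho^{(j)})-\Phi(\rho_0,0).
\]
Taking the supremum over mixtures proves (b) and (c). The iterated limit follows from (b) and from (a) applied along a diagonal sequence. \hfill$\square$

\end{document}
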